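# A short proof that Jacobi β-ensemble correlators generate b-Hurwitz numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzza proved that the positive and negative correlators of the Jacobi β-ensemble are generating functions of $b$-Hurwitz numbers. His proof rests on Kadell's extension of the Selberg integral. We prove the full theorem using only the definition of the Jack functions and their second-order differential equation. One integration by parts gives a recursion for the Jack moments, and evaluation at $(1,\dots,1)$ solves it without any formula for its coefficients. The same recursion gives the negative moments.

## 1. The theorem

Fix $\beta>0$ and put $\alpha=2/\beta=1+b$. A box $s=(i,j)$ of a partition $\lambda$ has content $\chi(s)=\alpha(j-1)-(i-1)$. Write
$$[z]_\lambda=\prod_{s\in\lambda}(z+\chi(s)),\qquad e_\lambda=\sum_{s\in\lambda}\chi(s).$$

Give the ring of symmetric functions $\mathbb R[p_1,p_2,\dots]$ the scalar product $\langle p_\rho,p_\sigma\rangle=\delta_{\rho\sigma}z_\rho\alpha^{\ell(\rho)}$, in the notation of [M1]. The Jack functions $J_\lambda$ are defined as follows ([S, Theorem 1.1], [M1, VI.10]).

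**(J1)** The $J_\lambda$ form an orthogonal basis. Each $J_\lambda$ is a nonzero multiple of the monomial function $m_\lambda$ plus a combination of $m_\mu$ with $|\mu|=|\lambda|$ and $\mu<\lambda$ in dominance order. The coefficient of $p_1^{|\lambda|}$ in $J_\lambda$ is $1$.

For a power series $G$ with $G(0)=1$, the $b$-Hurwitz numbers of Chapuy and Dołęga [CD] are defined by
$$\sum_\lambda\frac{J_\lambda}{\langle J_\lambda,J_\lambda\rangle}\prod_{s\in\lambda}G(\epsilon\chi(s))=\sum_\rho\sum_{r\ge0}H^b_G(\rho;r)\,\epsilon^rp_\rho .\tag{1}$$
This is the definition in [R], where $J_\lambda/\langle J_\lambda,J_\lambda\rangle$ is written $\mathrm P^{(\alpha)}_\lambda/\mathsf h'_\alpha(\lambda)$.

For $c,d>0$, let $\mathbb E$ denote expectation for the probability density on $(0,1)^n$ proportional to
$$w(x)=w_{c,d}(x)=\prod_{i=1}^n x_i^{c/\alpha-1}|1-x_i|^{d/\alpha-1}\prod_{i<j}|x_i-x_j|^{2/\alpha}.$$
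With $x^{-1}=(x_1^{-1},\dots,x_n^{-1})$, the correlators are
$$\mathcal C_{\pm\rho}(n,c,d)=\mathbb E\,p_\rho(x^{\pm1}).$$
The negative correlator converges exactly when $c>\alpha|\rho|$.

**Theorem** (Ruzza [R, Theorem 1.7]). *For every partition $\rho$, the correlators $\mathcal C_{\pm\rho}$ are rational functions of $n,c,d$. Let $\gamma,\delta\in\mathbb C$ with $\gamma(\gamma+\delta)\neq0$, so that*
$$G_+(z)=\frac{(1+z)(1+\frac z\gamma)}{1+\frac z{\gamma+\delta}},\qquad G_-(z)=\frac{(1+z)(1-\frac z{\gamma+\delta})}{1-\frac z\gamma}$$
*are defined. Then these rational functions have the following expansions at $n=\infty$:*
$$\frac1{z_\rho}\Big(\frac\beta2\Big)^{\ell(\rho)}\Big(\frac{\gamma+\delta}{\gamma n}\Big)^{|\rho|}\,\mathcal C_{\rho}\big(n,\;n(\gamma-1)+1,\;n(\delta-1)+1\big)=\sum_{r\ge0}\frac{H^b_{G_+}(\rho;r)}{n^r},$$
$$\frac1{z_\rho}\Big(\frac\beta2\Big)^{\ell(\rho)}\Big(\frac{\gamma}{(\gamma+\delta)n}\Big)^{|\rho|}\,\mathcal C_{-\rho}\big(n,\;n\gamma+\tfrac2\beta,\;n(\delta-1)+1\big)=\sum_{r\ge0}\frac{H^b_{G_-}(\rho;r)}{n^r}.$$

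The interpretation of $H^b_G$ by colored maps is a separate result of [R] and is not needed here.

## 2. Previous proofs and what is new

The case $\beta=2$ is due to Gisonni, Grava and Ruzza [GGR]. For general $\beta$, Ruzza quotes Kadell's evaluation of $\int J_\lambda w$ as a product of Gamma functions. He proves an inversion formula for $J_\lambda(x^{-1})$, converts the Gamma functions to content products by a hook identity proved in an appendix, and sums with the Cauchy identity. Negative moments had also been derived from Kadell's integral in [FL, MRW].

Most of the difficulty lies in Kadell's integral. It was conjectured by Macdonald and proved by Kadell [Kd] and by Kaneko [Kn], the latter through a holonomic system. It also follows from the Jack binomial theorem and the norms of Jack polynomials on the torus (see [FW]). The shortest proof I know is Warnaar's induction [W]. It takes two other multiple integrals as input, those of Okounkov–Olshanski and Dixon–Anderson.

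The proofs closest to ours use integration by parts, a method that goes back to Aomoto [A]. See [BKS, MO] for the Gaussian β-ensemble and [LWYZ] for the $q$-Selberg integral. Recently Chen and Zhang [CZ] proved a two-partition extension of Kadell's formula by turning a total derivative into a recursion that removes one box. They solve it by computing the Pieri coefficients, as limits of generalized Macdonald coefficients, and summing them by residues.

**What is new is the proof.** It also uses a one-box recursion, with three simplifications.

1. The coefficients of the recursion are never computed. For special parameter values, evaluation at $(1,\dots,1)$ is visibly a solution, and this supplies the summation identity needed for all parameters.
2. Negative correlators satisfy the same recursion with other parameters. No inversion formula for Jack polynomials is needed.
3. The only results assumed are the definition (J1) and the differential equation (J2) below. Ruzza's proof uses both in addition to Kadell's integral. We use no Selberg-type evaluation, Gamma function, hook identity or Cauchy identity.

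The operators below and their action on Jack polynomials are classical, as is the use of commutators to insert contents; see [L, M2, CS]. The value of $J_\lambda(1,\dots,1)$, which we recover on the way, is due to Stanley [S].

## 3. The proof

In the variables $x_1,\dots,x_n$, write $\mathbf 1=(1,\dots,1)$, $\partial_i=\partial/\partial x_i$ and
$$\partial_{ij}=\frac1{x_i-x_j}(\partial_i-\partial_j).$$
The operator $\partial_{ij}$ sends symmetric polynomials to polynomials. Put
$$T=\sum_i\partial_i,\qquad N=\sum_ix_i\partial_i,\qquad D=\frac\alpha2\sum_ix_i^2\partial_i^2+\sum_{i<j}x_ix_j\,\partial_{ij}.$$

**(J2)** In any number of variables, $DJ_\lambda=e_\lambda J_\lambda$.

This is [S, Theorem 3.1], stated there for the operator $D+(n-1)N$.

We also use the weak form of the one-box Pieri rule. It says that, for some real numbers $a_s$ depending on $\lambda$,
$$J_\lambda':=\frac{\partial J_\lambda}{\partial p_1}=\sum_s a_sJ_{\lambda-s}.\tag{2}$$
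Here and below, $\sum_s$ runs over the removable corner boxes of $\lambda$. The rule is standard [S], and the appendix derives it from (J1) and (J2). Comparing coefficients of $p_1^{|\lambda|-1}$ gives $\sum_sa_s=|\lambda|$.

### Step 1. The action of $T$

For $\ell(\lambda)\le n$ we have $[n]_\lambda>0$. Set $\Omega_\lambda=J_\lambda(x_1,\dots,x_n)/[n]_\lambda$.

**Lemma 1.** *We have $T\Omega_\lambda=\sum_sa_s\Omega_{\lambda-s}$ and $\Omega_\lambda(\mathbf 1)=1$.*

*Proof.* Adding a variable $x_0$ replaces each $p_r$ by $p_r+x_0^r$, so
$$J_\lambda(x_0,x)=J_\lambda(x)+x_0J'_\lambda(x)+O(x_0^2).$$
Apply (J2) in these $n+1$ variables and take the coefficient of $x_0$. Each term $x_0x_i\partial_{0i}$ contributes $\partial_iJ_\lambda-J'_\lambda$, so
$$DJ_\lambda'+TJ_\lambda-nJ_\lambda'=e_\lambda J_\lambda'.$$
By (2) and (J2), this says $TJ_\lambda=\sum_sa_s(n+\chi(s))J_{\lambda-s}$. Dividing by $[n]_\lambda$ gives the first claim.

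The operators $N$ and $T$ agree at $\mathbf 1$. Starting from $\Omega_\varnothing=1$, Euler's identity and induction give
$$|\lambda|\,\Omega_\lambda(\mathbf 1)=(T\Omega_\lambda)(\mathbf 1)=\sum_sa_s=|\lambda|.\qquad\blacksquare$$

### Step 2. The recursion and its solution

For real $u,v$, define the Jacobi operator
$$L_{u,v}=TD-DT+uT-2D-vN.$$
Since $T$ commutes with $\partial_i$ and $\partial_{ij}$, the commutator $TD-DT$ is obtained by applying $T$ to the coefficients $\frac\alpha2x_i^2$ and $x_ix_j$ of $D$. Thus
$$L_{u,v}=\alpha\sum_ix_i(1-x_i)\partial_i^2+\sum_{i<j}(x_i+x_j-2x_ix_j)\,\partial_{ij}+\sum_i(u-vx_i)\partial_i.\tag{3}$$

**Lemma 2.** *Let $k\ge1$, and suppose that $-v$ lies outside the interval $I=[1-n,\ \alpha(k-1)]$. Let $\varphi$ be a linear functional on the symmetric polynomials of degree at most $k$, with $\varphi(1)=1$ and $\varphi\circ L_{u,v}=0$. Then*
$$\varphi(\Omega_\lambda)=\frac{[u]_\lambda}{[v]_\lambda}\qquad(|\lambda|\le k,\ \ell(\lambda)\le n).$$

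*Proof.* Lemma 1 and (J2) give, for all $u$ and $v$,
$$L_{u,v}\Omega_\lambda=\sum_sa_s(u+\chi(s))\,\Omega_{\lambda-s}-(2e_\lambda+v|\lambda|)\,\Omega_\lambda.\tag{4}$$
When $u=v$, every coefficient in (3) vanishes at $\mathbf 1$. Evaluating (4) there gives
$$\sum_sa_s(v+\chi(s))=2e_\lambda+v|\lambda|.\tag{5}$$

Now apply $\varphi$ to (4) and use induction on $|\lambda|$:
$$(2e_\lambda+v|\lambda|)\,\varphi(\Omega_\lambda)=\sum_sa_s(u+\chi(s))\frac{[u]_{\lambda-s}}{[v]_{\lambda-s}}=\frac{[u]_\lambda}{[v]_\lambda}\sum_sa_s(v+\chi(s)).$$
By (5), the result follows on cancelling $2e_\lambda+v|\lambda|$.

It remains to check that we have not divided by zero. Every content of $\lambda$ lies in $I$, so $[v]_\lambda\neq0$. Summing contents along rows and columns gives
$$2e_\lambda=\sum_{(i,j)\in\lambda}\big(\alpha(\lambda_i-1)-(\lambda'_j-1)\big),$$
where $\lambda'_j$ is the length of column $j$. Each summand lies in $I$, so for nonempty $\lambda$ their mean $2e_\lambda/|\lambda|$ differs from $-v$. $\blacksquare$

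### Step 3. Integration by parts

Put
$$u_+=c+n-1,\qquad v_+=c+d+2n-2,$$
$$u_-=\alpha-c-d-n+1,\qquad v_-=\alpha-c.$$

**Lemma 3.** *Let $k\geq1$ and let $f$ be a symmetric polynomial of degree at most $k$. Let $c,d>0$, and for the lower sign assume $c>\alpha k$. Then*
$$\mathbb E\big[(L_{u_\pm,v_\pm}f)(x^{\pm1})\big]=0.$$

*Proof.* For every polynomial $g$,
$$\int_{(0,1)^n}\partial_i\big(x_i(1-x_i)\,w\,g\big)\,dx=0.\tag{6}$$
Indeed, as a function of $x_i$, the expression being differentiated is continuous on $[0,1]$, vanishes at both ends, and is smooth off a finite set. Its derivative is a sum of polynomial multiples of $w$ and of the functions $x_i(1-x_i)w/(x_i-x_j)$. The latter are bounded in absolute value by
$$|x_i-x_j|^{2/\alpha-1}\prod_{l\ne i}x_l^{c/\alpha-1}(1-x_l)^{d/\alpha-1},$$
which is integrable (integrate in $x_i$ first). So (6) follows from Fubini's theorem and the fundamental theorem of calculus.

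Next, the two identities
$$\alpha\,\partial_i\log|x_i(1-x_i)w|=\frac c{x_i}-\frac d{1-x_i}+\sum_{j\ne i}\frac2{x_i-x_j},$$
$$\frac{2x_i(1-x_i)}{x_i-x_j}=\frac{x_i+x_j-2x_ix_j}{x_i-x_j}+1-2x_i$$
put (3) in divergence form:
$$w\,L_{u_+,v_+}f=\alpha\sum_i\partial_i\big(x_i(1-x_i)\,w\,\partial_if\big).\tag{7}$$
Together with (6), this proves the claim for the upper sign.

Identity (7) is pointwise, so it also holds on $(1,\infty)^n$, off the diagonals, and for any real value of $c$. Replace $c$ by $c^*=\alpha-c-d-2n+2$. This turns $(u_+,v_+)$ into $(u_-,v_-)$, and
$$w_{c^*,d}(x^{-1})=(x_1\cdots x_n)^2\,w_{c,d}(x).$$
Write (7) for $c^*$ at the point $y=x^{-1}$. Since $\partial/\partial y_i=-x_i^2\partial_i$, it becomes
$$w(x)\,(L_{u_-,v_-}f)(x^{-1})=\alpha\sum_i\partial_i\Big((1-x_i)\,w(x)\,(\partial_if)(x^{-1})\Big).$$
The expression being differentiated equals $x_i(1-x_i)\,w_{c-\alpha k,d}\,g_i$, where
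$$g_i=(x_1\cdots x_n)^k\,x_i^{-1}\,(\partial_if)(x^{-1})$$
is a polynomial. Since $c-\alpha k>0$, (6) applies again. $\blacksquare$

### Step 4. Proof of the theorem

The empty partition is trivial, so let $k=|\rho|\ge1$. Under the hypotheses of Lemma 3 we have $-v_+<1-n$ and $-v_->\alpha(k-1)$. Lemma 2 therefore applies to $\varphi(f)=\mathbb E f(x^{\pm1})$ and gives
$$\mathbb E\,J_\lambda(x^{\pm1})=\frac{[n]_\lambda[u_\pm]_\lambda}{[v_\pm]_\lambda}\qquad(|\lambda|=k,\ \ell(\lambda)\le n).\tag{8}$$
If $\ell(\lambda)>n$, then $J_\lambda$ vanishes in $n$ variables by (J1), and also $[n]_\lambda=0$. So (8) holds for these $\lambda$ too, wherever its denominator is nonzero.

By orthogonality, $p_\rho=\sum_{|\lambda|=k}\theta_\lambda J_\lambda$ with $\theta_\lambda=\langle p_\rho,J_\lambda\rangle/\langle J_\lambda,J_\lambda\rangle$. Hence
$$\mathcal C_{\pm\rho}=\sum_{|\lambda|=k}\theta_\lambda\prod_{s\in\lambda}\frac{(n+\chi(s))(u_\pm+\chi(s))}{v_\pm+\chi(s)}.\tag{9}$$
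This is a rational function of $n,c,d$. It is the only one representing the correlator, since a rational function is determined by its values at positive integers $n$ and large real $c,d$.

On the other hand, pairing (1) with $p_\rho$ gives
$$z_\rho\,\alpha^{\ell(\rho)}\sum_{r\ge0}H^b_G(\rho;r)\,\epsilon^r=\sum_{|\lambda|=k}\theta_\lambda\prod_{s\in\lambda}G(\epsilon\chi(s)).\tag{10}$$

The two substitutions for $c,d$ in the theorem give, respectively,
$$(u_+,v_+)=\big(n\gamma,\ n(\gamma+\delta)\big),\qquad (u_-,v_-)=\big(-n(\gamma+\delta),\ -n\gamma\big).$$
In both cases,
$$\frac{(n+z)(u_\pm+z)}{v_\pm+z}=n\Big(\frac\gamma{\gamma+\delta}\Big)^{\pm1}G_\pm\Big(\frac zn\Big).$$
Comparing (9) with (10) at $\epsilon=1/n$ gives both expansions. They converge for large $|n|$, because the right side of (10) is analytic at $\epsilon=0$. $\blacksquare$

## Appendix. Proof of the one-box rule (2)

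We include this standard fact so that the proof depends on (J1) and (J2) alone.

Let $P_\lambda$ be the multiple of $J_\lambda$ in which $m_\lambda$ has coefficient $1$. By (J1), in $m$ variables the $P_\lambda$ with $\ell(\lambda)\le m$ form a basis of the symmetric polynomials, and the others vanish. Put $\pi=x_1\cdots x_m$. In $m$ variables,
$$\pi P_\nu=P_{\nu+1^m}\qquad(\ell(\nu)\le m).\tag{11}$$
To see this, note that $D(\pi f)=\pi\big(D+\alpha N-\binom m2\big)f$. So $\pi P_\nu$ is an eigenfunction of $D$ with eigenvalue $e_{\nu+1^m}$. By triangularity, it equals $P_{\nu+1^m}$ plus a combination of $P_\kappa$ with $\kappa<\nu+1^m$. These $P_\kappa$ have strictly smaller eigenvalues, since moving a box to a lower row decreases its content. Hence they do not occur.

Multiplication by $p_1$ is adjoint to $\alpha\,\partial/\partial p_1$. Thus $P_\mu$ occurs in $\partial P_\lambda/\partial p_1$ if and only if $P_\lambda$ occurs in $p_1P_\mu$. Suppose this happens, so that $|\lambda|=|\mu|+1$. We show $\mu\subset\lambda$ by induction on $|\lambda|$.

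*Case $\ell(\lambda)\le\ell(\mu)=m$.* In $m$ variables, $p_1P_\mu=\pi\,p_1P_{\mu-1^m}$. By (11), $\lambda=\kappa+1^m$ for some $P_\kappa$ occurring in $p_1P_{\mu-1^m}$. By induction $\mu-1^m\subset\kappa$, so $\mu\subset\lambda$.

*Case $\ell(\mu)<\ell(\lambda)=m$.* In $m-1$ variables, $\partial P_\lambda/\partial p_1$ is the coefficient of $x_m$ in $P_\lambda(x_1,\dots,x_m)=\pi P_{\lambda-1^m}$. This coefficient is
$$x_1\cdots x_{m-1}\,P_{\lambda-1^m}(x_1,\dots,x_{m-1}).$$
It is $0$ if $\lambda_m>1$, and by (11) it is $P_{(\lambda_1,\dots,\lambda_{m-1})}$ if $\lambda_m=1$. Since $P_\mu$ is a basis element in $m-1$ variables, we must have $\mu=(\lambda_1,\dots,\lambda_{m-1})\subset\lambda$. $\blacksquare$
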